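# The quasi-neutral limit of the Poisson–Nernst–Planck system with p–n junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify the zero-Debye-length limit of the time-dependent drift-diffusion system for doping profiles that may jump and change sign. The result is global in time and holds for large data, in any dimension, for any number of species with arbitrary valences and diffusivities. The limit satisfies the Shockley–Donnan junction conditions. We also prove global existence for the electroneutral system, and weak–strong uniqueness in insulated domains.

## 1. Introduction

The Poisson–Nernst–Planck (drift-diffusion) system is

$$
\partial_tc_i=D_i\operatorname{div}F_i,\qquad F_i=\nabla c_i+z_ic_i\nabla\psi,\qquad -\lambda^2\Delta\psi=\sum_{i=1}^Nz_ic_i+C(x).\tag{1}
$$

Here $c_i\ge0$ are concentrations, $\lambda$ is the Debye length, and $C$ is the doping profile. Semiconductor theory and electrochemistry routinely set $\lambda=0$. In the basic example, the abrupt p–n junction, $C$ jumps from a negative to a positive value.

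**Previous results.** The rigorous time-dependent results known to me concern two species and are of two kinds.

* Entropy methods give the limit globally in time. Jüngel–Peng [2] and Gasser [3] treat $C=0$. Gasser–Levermore–Markowich–Schmeiser [4] treat regular doping that does not change sign.
* Asymptotic expansions and modulated energies give the limit near a smooth solution of the limit problem. Wang–Xin–Markowich [5] treat smooth sign-changing doping in this way. See [6, 7] for several dimensions and [8, 9] for coupling to a fluid.

Bounded measurable doping has been treated for equilibria [10], and the asymptotics of abrupt junctions are described in [11]. In [12], estimates uniform in $\lambda$ are proved for $C=0$, while piecewise constant doping is studied numerically. To my knowledge, the global large-data limit has remained open for sign-changing doping, for discontinuous doping, and for general systems of three or more species.

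The entropy method rests on a uniform $L^2$ bound for $\nabla\sqrt{c_i}$. Such a bound forces $C\in W^{1,1}$, so it is false at an abrupt junction.

**A related cancellation.** Bresch, Kazakova and Tonnelier [1] extend the Bresch–Desjardins entropy to a compressible fluid carrying two ionic species, without doping. They express the coupling through the fluxes $F_i$, with the diffusivities divided out. They then cancel the uncontrolled compression term by passing to the *quotient* of two densities driven by the same velocity.

**The idea.** In our problem the uncontrolled term is $\nabla\psi$, and the quotient that cancels it is $c_i^{1/z_i}/c_j^{1/z_j}$, a cancellation that resembles the one in [1]. Suitably normalized, these quotients stay bounded in $H^1$ across a junction, although the concentrations do not. We combine this with truncated forms of the positivity of $\int\nabla(\sum z_ic_i)\cdot\nabla\psi$, which is used for $C=0$ in [1, 2]. The electroneutral limit announced in [1] concerns the undoped compressible model and is a different problem.

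## 2. Results

Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz domain and $Q=(0,T)\times\Omega$, with $T<\infty$ arbitrary. Assume

$$D_i>0,\qquad z_i\ne0\ \text{ with both signs present},\qquad C\in L^\infty(\Omega),\qquad 0<\lambda\le1.$$

Let $\Gamma_D\subset\partial\Omega$ be relatively open, possibly empty. We prescribe $c=c^D$ and $\psi=\psi^D$ on $\Gamma_D$, and zero normal fluxes and field on $\Gamma_N=\partial\Omega\setminus\Gamma_D$. The data $c_i^D>0$ and $\psi^D$ are Lipschitz on the closure of an open ball $B\supset\overline\Omega$. If $\Gamma_D=\emptyset$, take $c_i^D=1$ and $\psi^D=0$. Write

$$
\rho^\pm=\sum_{\pm z_i>0}|z_i|c_i,\quad \rho=\rho^+-\rho^-,\quad \sigma=\sum z_i^2c_i,\quad u_i=\sqrt{c_i},\quad \mu_i=\log c_i+z_i\psi,
$$

$$
h(c|\bar c)=\sum\Big(c_i\log\frac{c_i}{\bar c_i}-c_i+\bar c_i\Big),\qquad \mathcal E_\lambda(c)=\int_\Omega h(c|c^D)+\frac{\lambda^2}2|\nabla(\psi-\psi^D)|^2 .
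$$

Let $V$ and $\mathcal T$ be the subspaces of $H^1(\Omega)$ and $C^1(\overline\Omega)$ of functions vanishing on $\Gamma_D$. The weak form of (1) is, for a.e. $t$,

$$
\int_\Omega c_i(t)\varphi=\int_\Omega c_i^0\varphi-D_i\int_0^t\!\!\int_\Omega F_i\cdot\nabla\varphi\qquad(\varphi\in\mathcal T),\tag{2}
$$

$$
\psi-\psi^D\in V,\qquad \lambda^2\int_\Omega\nabla\psi\cdot\nabla\varphi=\int_\Omega(\rho+C)\varphi\qquad(\varphi\in V\cap L^\infty).\tag{3}
$$

Initial data are assumed to have a potential satisfying (3). A *finite-energy solution with bound $M$* satisfies (2), (3) and $u_i-\sqrt{c_i^D}\in L^2(0,T;V)$, with $F_i=u_iG_i$, $G_i=2\nabla u_i+z_iu_i\nabla\psi$, and

$$
\mathcal E_\lambda(c^0)+\operatorname*{ess\,sup}_t\mathcal E_\lambda(c(t))+\int_Q|G|^2\le M.\tag{4}
$$

### The limit problem

Put $O=B\setminus\Gamma_N$ and $X=B\setminus\overline\Omega$. We extend $c,\psi,F_i$ to $X$ by $c^D,\psi^D,c_i^D\nabla\mu_i^D$. A *line* is the intersection of $O$ with a line parallel to a coordinate axis. Continuity on a line refers to a representative, and gradients are computed along lines.

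A *pair* is $(i,j)$ with $z_i>0>z_j$. For each pair set

$$
r_{ij}=c_i^ac_j^b,\qquad a=\frac{|z_j|}{z_i+|z_j|},\quad b=1-a,\qquad\text{so that } az_i+bz_j=0 .
$$

This is a power of the quotient above. Let $U\subset\Omega$ be the largest open set on which $C\in W^{1,1}_{\rm loc}$.

**Definition.** An *electroneutral solution* consists of $0\le c\in L^\infty(0,T;L^1)$ and $F_i=\sqrt{c_i}\,G_i$, with $G\in L^2(Q)$, satisfying (2) and $\rho+C=0$. In addition, for a.e. $t$ there is a measurable $\psi:B\to\mathbb R$, equal to $\psi^D$ on $X$, such that:

* **(J)** For each pair and on a.e. line, $r_{ij}$ is continuous. On $\{r_{ij}>0\}$, the functions $\mu_i,\mu_j$ are locally absolutely continuous, with $F_i=c_i\nabla\mu_i$ and $F_j=c_j\nabla\mu_j$.
* **(S)** We have $c(t)\in W^{1,1}_{\rm loc}(U)$, and on a.e. line $\psi$ is locally absolutely continuous on $U\cap\{\sigma>0\}$. Moreover $F_i=\nabla c_i+z_ic_i\nabla\psi$ a.e. in $U$, the last term being zero where $\sigma=0$.

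For $z=(1,-1)$, condition (J) says that $c_1c_2$ does not jump at a junction. Where this product is positive, the jumps satisfy $[\log c_2]=-[\log c_1]=[\psi]$. These are the Shockley–Donnan conditions. On lines crossing $\Gamma_D$, (J) gives the boundary condition $\mu_i=\mu_i^D$.

**Theorem 1 (quasi-neutral limit).** Let $\lambda_n\to0$, and let $c^n$ be finite-energy solutions with a common bound $M$. Along a subsequence, the initial data converge weakly in $L^1(\Omega)$, and $(c^n,F^n)$ converges weakly in $L^1(Q)$ to an electroneutral solution $(c,F)$. For $1\le s<1+2/d$,

$$
\rho^{\pm,n}\to\rho^\pm\ \text{ in }L^s(Q),\qquad c^n\to c\ \text{ in }L^s\big(\{\rho^+\rho^->0\}\cup((0,T)\times U)\big).
$$

If $|\Omega\setminus U|=0$, then $c^n\to c$ strongly on all of $Q$ and every flux is identified a.e. This covers all piecewise smooth profiles, with no regularity required of the junctions beyond being a closed null set. For $N=2$ the convergence is strong on $Q$ for every $C\in L^\infty$.

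**Theorem 2 (existence).** Every $c^0\ge0$ with $\mathcal E_\lambda(c^0)\le M_0$ gives a finite-energy solution whose bound $M$ depends on $M_0$ but not on $\lambda$. Every $c^0\ge 0$ with $\rho^0+C=0$ and $\mathcal E_0(c^0)<\infty$ gives an electroneutral solution. If $\Gamma_D=\emptyset$, these solutions can be chosen to satisfy, with $\lambda=0$ in the second case,

$$
\mathcal E_\lambda(c(t))+\int_0^t\!\!\int_\Omega\sum D_i|G_i|^2\le\mathcal E_\lambda(c^0)\quad\text{for a.e. }t.\tag{5}
$$

Next define

$$\Pi(x,\mu)=\min_{s\in\mathbb R}\Big\{\sum e^{\mu_i-z_is}-C(x)s\Big\}.$$

Then $\nabla_\mu\Pi(x,\mu)$ is the unique vector $(e^{\mu_i-z_is})_i$ satisfying $\rho+C(x)=0$. A *regular solution* is $\bar c=\nabla_\mu\Pi(x,\bar\mu)$, with $\bar\mu$ Lipschitz on $\overline Q$, satisfying (2) with fluxes $\bar c_i\nabla\bar\mu_i$. Its concentrations may jump in $x$.

**Theorem 3 (weak–strong uniqueness).** Let $\Gamma_D=\emptyset$ and let $\bar c$ be a regular solution. Every electroneutral solution satisfying (5) with $\mathcal E_0(c^0)<\infty$ obeys

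$$\int_\Omega h(c(t)|\bar c(t))\le e^{Kt}\int_\Omega h(c^0|\bar c(0))\quad\text{for a.e. }t,$$

where $K$ does not depend on $c$. Consequently, finite-energy solutions satisfying (5) with initial datum $\bar c(0)$ converge to $\bar c$ in $L^1(Q)$ as $\lambda\to0$, without passing to a subsequence.

**Scope.** The bound (4) allows initial electric energy of order one, but not a fixed macroscopic charge imbalance. If $|\Omega\setminus U|>0$, we do not identify the flux at points outside $U$ where carriers of only one sign remain. Theorem 3 does not need that information.

Below, $K$ denotes constants independent of $\lambda$.

## 3. Uniform estimates

Expanding the squares gives

$$
|G|^2=4|\nabla u|^2+\sigma|\nabla\psi|^2+2\nabla\rho\cdot\nabla\psi.\tag{6}
$$

By (4), the concentrations and the fluxes $F_i=u_iG_i$ are equi-integrable on $Q$, and $\|\nabla\psi(t)\|_2\le K/\lambda$. Fix $L\ge\max(1,\|C\|_\infty,\|\rho^D\|_\infty)$.

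**Lemma 4.** For finite-energy solutions with a common bound:

(a) $4\int_{\{|\rho|>L\}}|\nabla u|^2\le\int_\Omega|G|^2$ for a.e. $t$;

(b) $\rho+C\to0$ in $L^1(Q)$ as $\lambda\to0$.

*Proof.* Let $\rho_k=\rho\,\chi(|u|^2/k)$, where $0\le\chi\le1$ is a smooth compactly supported cutoff equal to $1$ near $0$. Then $\rho_k\in H^1\cap L^\infty$, and

$$|\nabla\rho_k||\nabla\psi|\le K|\nabla u||u||\nabla\psi|\le K|\nabla u|(|G|+|\nabla u|)\in L^1.$$

This justifies letting $k\to\infty$ in both tests below.

(a) Test (3) with $\operatorname{sign}(\rho_k)(|\rho_k|-L)_+\in V\cap L^\infty$. Its product with $\rho+C$ is nonnegative. Hence $\int_{\{|\rho|>L\}}\nabla\rho\cdot\nabla\psi\ge0$. Now integrate (6) over this set.

(b) Put $q=\rho+C$. Take $\varphi,\tilde C\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$, and test (3) with $\varphi\tanh(\rho_k+\tilde C)$. By (6), $\nabla\rho\cdot\nabla\psi\le|G|^2/2$. Therefore

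$$
\int_Q\varphi\,q\tanh(\rho+\tilde C)\le\frac{\lambda^2}2\int_Q|G|^2+\lambda^2\big(\|\nabla\varphi\|_\infty+\|\nabla\tilde C\|_\infty\big)\int_Q|\nabla\psi|\longrightarrow0 .
$$

Since $s\tanh s$ is Lipschitz and $|\tanh|\le1$, we have $|q\tanh q-q\tanh(\rho+\tilde C)|\le K|C-\tilde C|$. Letting $\tilde C\to C$ in $L^1$ gives $\int_Q\varphi\,q\tanh q\to0$. So $q\to0$ in measure, and in $L^1$ by equi-integrability. ∎

Fix $\kappa$ such that $\kappa a,\kappa b\ge2$ for all pairs, and define

$$
Z=\max\Big(L,\ |\rho|,\ \max_{(i,j)}r_{ij}\Big),\qquad w_{ij}=(r_{ij}/Z)^\kappa\in[0,1].
$$

Since $\min(\rho^+,\rho^-)\le K\max r_{ij}$, the function $Z$ is comparable to $1+|c|$. It follows that for $k\in\{i,j\}$, the ratio $w_{ij}/c_k$ extends continuously to $[0,\infty)^N$, with

$$w_{ij}/c_k\le K\sqrt{w_{ij}}.\tag{7}$$

**Lemma 5.** The functions $\sqrt Z$ and $w_{ij}$ are bounded in $L^2(0,T;H^1(O))$, and $c$ is bounded in $L^{1+2/d}(Q)$, uniformly in $\lambda$.

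*Proof.* The extended $u(t)$ belongs to $H^1(O)$ and is fixed on $X$. So it suffices to estimate gradients in $\Omega$.

Where $Z=r_{ij}$, we have $(c_i/Z)^a(c_j/Z)^b=1$ and $c_i,c_j\le KZ$. Hence $c_i,c_j\ge Z/K$ there. Thus each branch of $\sqrt Z$, as a function of $u$, is smooth with gradient at most $K$ near any point where it attains the maximum. Therefore $\sqrt Z$ is a Lipschitz function of $u$, and so is

$$w_{ij}=(u_i/\sqrt Z)^{2\kappa a}(u_j/\sqrt Z)^{2\kappa b}.$$

Because $az_i+bz_j=0$, the field cancels in

$$
\nabla\log r_{ij}=a\,G_i/u_i+b\,G_j/u_j\qquad\text{on }\{r_{ij}>0\}.\tag{8}
$$

So $|\nabla\sqrt Z|\le K|G|$ a.e. on $\{Z=r_{ij}\}$. On $\{Z=L\}$ the gradient vanishes a.e. On the remaining set $|\rho|>L$, and Lemma 4(a) applies. This bounds $\sqrt Z$.

By (7) and (8), $|\nabla w_{ij}|\le K(|G|+|\nabla\sqrt Z|)$. Finally, $\sqrt Z$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^{2+4/d}(Q)$. ∎

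## 4. Compactness

We begin the proof of Theorem 1, passing to subsequences freely. By equi-integrability, the initial data, $c^n$ and $F^n$ converge weakly in $L^1$. The limit satisfies (2), and $\rho+C=0$ by Lemma 4.

The convex functional $\int_Q|F_i|^2/c_i$ is weakly lower semicontinuous. Hence $F_i=\sqrt{c_i}\,G_i$ with $G_i\in L^2$, where we set $G_i=0$ on $\{c_i=0\}$. By (2),

$$
\int_\Omega c^n(t)\varphi\to\int_\Omega c(t)\varphi\quad\text{in }L^1(0,T)\qquad(\varphi\in C_c^\infty(\Omega)).\tag{9}
$$

Say that a sequence $f^n$ has *small increments* on $A\subset Q$ if, after extension by zero,

$$
\lim_{\varepsilon\to0}\limsup_n\sup_{|y|\le\varepsilon}\int_A\min\big(1,|f^n(t,x+y)-f^n(t,x)|\big)=0 .
$$

We use the following criterion.

> **(C)** A fixed linear combination $f^n$ of the $c_i^n$ that has small increments on $A$ converges strongly in $L^1(A)$.

Indeed, by (9) each fixed spatial mollification of $f^n$ converges in $L^1((0,T)\times\Omega')$, for $\Omega'\Subset\Omega$ and a small enough mollifier. Small increments and equi-integrability control the mollification error on $A$. Equi-integrability also controls the boundary strip.

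Let $\Theta(c)=(\rho,(r_{ij}))$. Since $r_{ij}=Zw_{ij}^{1/\kappa}$, Lemmas 4 and 5 show that $\Theta(c^n)$ has small increments on $Q$.

If $\rho^+\rho^->0$, then $\Theta(c)$ determines $c$. To see this, suppose $\Theta(c')=\Theta(c)$ and choose a pair with $r_{i_0j_0}>0$. Define $s$ by $c'_{i_0}=c_{i_0}e^{-z_{i_0}s}$. Equality of the $r_{i_0j}$, and then of the $r_{ij_0}$, gives $c'_k=c_ke^{-z_ks}$ for all $k$. Since $\sum z_kc_ke^{-z_ks}$ is strictly decreasing in $s$, we get $s=0$.

If $\rho^+\rho^-=0$, which means that all $r_{ij}$ vanish, then $\rho^\pm$ are the positive and negative parts of $\rho$. So $\Theta$ always determines $\rho^\pm$.

By compactness, on each bounded set of concentrations, closeness of $\Theta(c)$ and $\Theta(c')$ implies closeness of $\rho^\pm(c)$ and $\rho^\pm(c')$, uniformly. It also implies closeness of $c$ and $c'$, uniformly on $\{\rho^+(c)\rho^-(c)\ge\delta\}$ for each $\delta>0$.

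The first implication and (C) give $\rho^{\pm,n}\to\rho^\pm$ in $L^1(Q)$. The second then shows that $c^n$ has small increments on $\{\rho^+\rho^->0\}$, so it converges strongly there.

We may assume these convergences hold a.e. On $\{\rho^+\rho^-=0\}$, all $r_{ij}^n$ tend to $0$. Using (7), we conclude that for $k\in\{i,j\}$,

$$
Z^n\to Z,\quad w^n_{ij}\to w_{ij}\quad\text{a.e.},\qquad \frac{w_{ij}^n}{c_k^n}F_k^n\rightharpoonup\frac{w_{ij}}{c_k}F_k\quad\text{in }L^1(Q).\tag{10}
$$

Here and below we use that weak $L^1$ convergence is preserved under multiplication by a uniformly bounded, a.e. convergent sequence.

## 5. The field on $U$

Let $e^n$ be a component of $\nabla\psi^n$. Let $f^n$ be the same component of $\sum z_iF_i^n+\nabla C$. Since $\sum z_iF_i^n=\nabla\rho^n+\sigma^n\nabla\psi^n$, differentiating the Poisson equation gives

$$-\lambda_n^2\Delta e^n+\sigma^ne^n=f^n\quad\text{in }\mathcal D'(U).$$

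Kato's inequality [13] states that $\Delta v_+\ge\mathbf 1_{\{v>0\}}\Delta v$ when $v,\Delta v\in L^1_{\rm loc}$. Apply it to $\pm e^n-k$ with $k\ge0$, and test with $0\le\varphi\in C_c^\infty(U)$:

$$
\int_{\{|e^n|>k\}}\varphi\,\sigma^n|e^n|\le\int_{\{|e^n|>k\}}\varphi|f^n|+\lambda_n^2\int_Q|e^n||\Delta\varphi|.\tag{11}
$$

The last term is $O(\lambda_n)$.

Taking $k=0$ bounds $\sigma^n\nabla\psi^n$ in $L^1((0,T)\times U')$ for every $U'\Subset U$. The same bound follows for $\nabla c_i^n=F_i^n-z_ic_i^n\nabla\psi^n$. By (C), $c^n\to c$ in $L^1((0,T)\times U)$, and we may assume a.e. Together with Lemma 5, this proves all the convergence statements of Theorem 1.

We next exclude concentration by proving

$$
\lim_{k\to\infty}\limsup_n\int_{\{|e^n|>k\}}\varphi\,\sigma^n|e^n|=0.\tag{12}
$$

For $\eta>0$,

$$\{|e^n|>k\}\subset\{\sigma^n\le\eta\}\cup\{\sigma^n|e^n|>\eta k\}.$$

Within $(0,T)\times\operatorname{supp}\varphi$, the second set has measure $O(1/(\eta k))$, and $\varphi f^n$ is equi-integrable. On the first set $|F^n|\le K\sqrt\eta\,|G^n|$. Also, since $|C|=|\rho|\le K\sigma$,

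$$
\limsup_n\int_{\{\sigma^n\le\eta\}}\varphi|\nabla C|\le T\int_{\{|C|\le K\eta\}}\varphi|\nabla C|\,dx .
$$

The right side tends to $0$ with $\eta$, because $\nabla C=0$ a.e. on $\{C=0\}\cap U$. Now (12) follows from (11).

By (12) and the strong convergence of $\sigma^n$, the sequence $\sigma^n\nabla\psi^n$ is equi-integrable on $(0,T)\times U'$. It tends strongly to zero on the part where $\sigma=0$. So its weak limit has the form $\sigma E$ for a measurable field $E$.

On $\{\sigma>0\}$, the bounded ratios $c_i^n/\sigma^n$ converge a.e. Hence $c_i^n\nabla\psi^n\rightharpoonup c_iE$. It follows that $\nabla c^n$ is also equi-integrable on $(0,T)\times U'$, and

$$
c\in L^1(0,T;W^{1,1}(U')),\qquad F_i=\nabla c_i+z_ic_iE.\tag{13}
$$

## 6. Reconstruction of the potential

It remains to find one potential $\psi$ for both (J) and (S). We have no uniform unweighted bound on $\psi^n$, and $\psi^n$ may oscillate in time. We first work at a fixed time.

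Let $0\le w\in W^{1,1}(O)$ and $m\in L^1(O)^d$, and let $v$ be a measurable real function. Write $w\nabla v=m$ if, on a.e. line, $v$ is locally absolutely continuous on the open set $\{w>0\}$ and satisfies this identity there. Values on $\{w=0\}$ play no role. The relation is linear in $(v,m)$.

**Lemma 6.** (a) The relation $w\nabla v=m$ holds if and only if, for all $g\in C_c^1(\mathbb R)$,

$$
wg(v)\in W^{1,1}(O),\qquad\nabla(wg(v))=\mathbf 1_{\{w>0\}}\big(g(v)\nabla w+g'(v)m\big).\tag{14}
$$

In that case (14) holds for all $g\in C^1$ with $g,g'$ bounded.

(b) Let $\beta(s)=s^2/(1+s^2)$. If $w\nabla v=m$ and $P\subset O$ is a cube of side $\varepsilon$, there is $a\in\mathbb R$ such that

$$\int_Pw\,\beta(v-a)\le K\varepsilon\int_P(|\nabla w|+|m|).$$

*Proof.* (a) Suppose $w\nabla v=m$ and $g,g'$ are bounded. On a.e. line, $wg(v)$ is continuous and vanishes outside $\{w>0\}$. Inside that set it is locally absolutely continuous, with the integrable derivative given in (14). So it is locally absolutely continuous on the line, and (14) follows.

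Conversely, choose $g_k\in C_c^1$ with $g_k(s)=s$ on $[-k,k]$ and $|g_k'|\le1$. On a.e. line, each $g_k(v)$ is locally absolutely continuous on $\{w>0\}$, with derivative $g_k'(v)m/w$. Integrate this and let $k\to\infty$.

(b) Put $\Psi_s=w\beta(v-s)$ and

$$I(x)=\int_P(|\nabla w|+|m|)(\xi)\,|x-\xi|^{1-d}\,d\xi.$$

By (a) and the Riesz potential estimate [14, Lemma 7.16], $\Psi_s(x)$ differs from its mean over $P$ by at most $KI(x)$ a.e. Thus

$$|\Psi_s(x)-\Psi_s(y)|\le K(I(x)+I(y))$$

for $x,y$ outside one null set. This holds for all rational $s$, and by continuity for all real $s$.

Choose such a $y$ with $I(y)$ at most the mean of $I$, and take $s=a=v(y)$. Then $\Psi_a(y)=0$. Integrate in $x$, using $\int_PI\le K\varepsilon\int_P(|\nabla w|+|m|)$. ∎

The next proof subtracts different constants on different pieces of the domain, a device familiar from free-discontinuity problems [15].

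**Lemma 7.** Let $\alpha$ range over a finite set. Suppose that

* $0\le w_\alpha^n\to w_\alpha$ a.e. and weakly in $W^{1,1}(O)$;
* $m_\alpha^n\rightharpoonup m_\alpha$ in $L^1(O)$;
* $\ell^n_\alpha\to\ell_\alpha$ a.e. on $\{w_\alpha>0\}$, where these functions are measurable and real-valued.

Suppose also that $\psi^n=\psi^D$ on $X$ and $w_\alpha^n\nabla(\psi^n+\ell_\alpha^n)=m_\alpha^n$ for all $\alpha$. Then there is a measurable $\psi$, equal to $\psi^D$ on $X$, with $w_\alpha\nabla(\psi+\ell_\alpha)=m_\alpha$ for all $\alpha$.

*Proof.* Put $v_\alpha^n=\psi^n+\ell_\alpha^n$ and $S=X\cup\bigcup_\alpha\{w_\alpha>0\}$. For any real sequence $a^n$, the functions $w_\alpha^n\arctan(v_\alpha^n-a^n)$ are bounded in $W^{1,1}(O)$. Hence a subsequence of $\psi^n-a^n$ converges a.e. on $S$, with limit in $[-\infty,\infty]$.

Let $a_0^n=0$. Let $a_1^n,a_2^n,\dots$ list the sequences given by Lemma 6(b), for all $\alpha$ and all closed dyadic cubes contained in $O$. By a diagonal argument, we may assume that $\psi^n-a_j^n\to\psi_j$ a.e. on $S$, and that every $a_j^n-a_k^n$ converges in $[-\infty,\infty]$.

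Let $A_j\subset S$ be the set where $\psi_j$ is finite, and let $S_\infty=S\setminus\bigcup_jA_j$. Let $O_\varepsilon$ be the union of the above cubes of side $\varepsilon$. Summing Lemma 6(b) over these cubes and applying Fatou's lemma gives

$$\int_{S_\infty\cap O_\varepsilon}w_\alpha\le K\varepsilon.$$

Since $O_\varepsilon\uparrow O$ and $X\subset A_0$, the set $S_\infty$ is null.

Discard each $j$ for which $a_j^n-a_k^n$ has a finite limit for some $k<j$. The remaining sequences diverge from one another, and their sets $A_j$ partition $S$ up to a null set. Set $\psi=\psi_j$ on $A_j$ and $\psi=0$ off $S$, and put $v_\alpha=\psi+\ell_\alpha$.

For $g\in C_c^1$, we have $g(v_\alpha^n-a_j^n)\to\mathbf 1_{A_j}g(v_\alpha)$ a.e. on $\{w_\alpha>0\}$, and likewise for $g'$. Hence

$$w_\alpha^ng(v_\alpha^n-a_j^n)\to\mathbf 1_{A_j}w_\alpha g(v_\alpha)\quad\text{in }L^1.$$

By (14) the gradients are equi-integrable, so the limit lies in $W^{1,1}(O)$. On $\{w_\alpha>0\}$ its gradient is $\mathbf 1_{A_j}(g(v_\alpha)\nabla w_\alpha+g'(v_\alpha)m_\alpha)$. On $\{w_\alpha=0\}$ the limit vanishes, so its gradient vanishes a.e. The sum over $j$ converges in $W^{1,1}$ and gives (14). ∎

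**End of the proof of Theorem 1.** For each pair $(i,j)$ and each $k\in\{i,j\}$, introduce an index $\alpha$ with

$$
w_\alpha=w_{ij},\qquad\ell_\alpha=\frac{\log c_k}{z_k},\qquad m_\alpha=\frac{w_{ij}}{z_kc_k}F_k .
$$

Set $\ell_\alpha=0$ where $c_k=0$. Add one more index, with

$$w_0=\zeta\sigma,\qquad \ell_0=0,\qquad m_0=\zeta\sigma E.$$

Define the same objects at level $n$, with $\nabla\psi^n$ in place of $E$.

Here $\zeta=\sum\varepsilon_l\varphi_l$, where the functions $0\le\varphi_l\in C_c^\infty(U)$ have positivity sets covering $U$. The $\varepsilon_l>0$ are chosen so that

$$\sum_l\varepsilon_l\Big(\|\varphi_l\|_{C^1}+\sup_n\int_Q\varphi_l\big(|\nabla\sigma^n|+\sigma^n|\nabla\psi^n|\big)\Big)<\infty .$$

Since $u^n(t),\psi^n(t)\in H^1(O)$, the chain rule on lines gives $w^n_\alpha\nabla(\psi^n+\ell_\alpha^n)=m_\alpha^n$ for a.e. $t$.

By Lemma 5, (10) and Section 5, we have $(m^n,\nabla w^n)\rightharpoonup(m,\nabla w)$ in $L^1((0,T)\times O)$. The de la Vallée-Poussin criterion gives a superlinear $\Phi\ge0$ such that

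$$b_n(t)=\int_O\Phi(|m^n|+|\nabla w^n|)\,dx$$

is bounded in $L^1(0,T)$.

By Mazur's lemma, there are convex combinations $\tilde m^k$ of $\{m^n:n\ge k\}$ with $\tilde m^k(t)\to m(t)$ in $L^1(O)$ for a.e. $t$. Let $\tilde b_k$ be the same combinations of the $b_n$. By Fatou's lemma, $b(t)=\liminf_k\tilde b_k(t)$ is finite a.e. Fix a time $t$ with these properties, at which also $w(t)\in W^{1,1}(O)$ and the pointwise convergences of $w^n,\ell^n$ hold a.e. in $x$.

Let $\mathcal K$ be the set of families $(\hat m_\alpha)$ in $L^1(O)$ for which some $\psi$, equal to $\psi^D$ on $X$, satisfies

$$w_\alpha(t)\nabla(\psi+\ell_\alpha(t))=\hat m_\alpha\quad\text{for all }\alpha.$$

This set is convex, and it is closed by Lemma 7. By Lemma 7 and the Dunford–Pettis theorem, every subsequence on which $b_n(t)$ is bounded has a further subsequence along which $m^n(t)$ converges weakly to a point of $\mathcal K$. In particular $\mathcal K\neq\emptyset$.

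Suppose $\xi\in L^\infty$ and $\langle\xi,\cdot\rangle\ge\gamma$ on $\mathcal K$. For every $\varepsilon>0$,

$$\liminf_n\big(\langle\xi,m^n(t)\rangle+\varepsilon b_n(t)\big)\ge\gamma .$$

Along subsequences with $b_n(t)$ bounded, this follows from the preceding paragraph. If $b_n(t)\to\infty$, it follows from the superlinearity of $\Phi$.

Taking convex combinations gives $\langle\xi,m(t)\rangle+\varepsilon b(t)\ge\gamma$. Let $\varepsilon\to0$. By the Hahn–Banach theorem, $m(t)\in\mathcal K$.

The resulting $\psi$ satisfies (S), by the index $0$ and (13). By Lemma 5 and (10), $\sqrt Z$ and $w_{ij}$ lie in $H^1(O)$ for a.e. $t$. So $r_{ij}=Zw_{ij}^{1/\kappa}$ is continuous on a.e. line and has the same positivity set as $w_{ij}$. The other indices therefore give (J). ∎

## 7. Proof of Theorem 2

For fixed $\lambda$, existence results of this type are well known [16, 17]. We give a proof for our setting.

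Choose increasing finite-dimensional spaces $\mathcal T_k$ whose union is $C^1$-dense in $\mathcal T$, and let $\tau=T/k$. Given $\mu\in\mu^D+\mathcal T_k^N$, solve (3) with $c_i=e^{\mu_i-z_i\psi}$. This is a strictly monotone Poisson–Boltzmann equation, with constant sub- and supersolutions. Its unique solution $\psi\in H^1\cap L^\infty$ depends continuously on $\mu$ in $H^1$, with locally uniform $L^\infty$ bounds.

Given the previous state $c'$, we seek $\mu$ such that

$$
\sum_i\int_\Omega\frac{c_i-c_i'}\tau\varphi_i+D_ic_i\nabla\mu_i\cdot\nabla\varphi_i+\tau(\mu_i-\mu_i^D)\varphi_i=0\qquad(\varphi\in\mathcal T_k^N).\tag{15}
$$

Convexity and (3) give $\int(c-c')\cdot(\mu-\mu^D)\ge\mathcal E_\lambda(c)-\mathcal E_\lambda(c')$. So for $\varphi=\mu-\mu^D$, the left side of (15) is at least

$$
\frac{\mathcal E_\lambda(c)-\mathcal E_\lambda(c')}\tau+\frac12\int\sum D_i|G_i|^2-K(1+\mathcal E_\lambda(c))+\tau\|\mu-\mu^D\|_2^2 .
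$$

If $\Gamma_D=\emptyset$, this holds with $1$ in place of $\frac12$ and with $K=0$.

For $K\tau<1/2$, the expression is positive when $\mu-\mu^D$ is large. Brouwer's theorem therefore gives a solution of (15). The discrete Gronwall lemma gives (4) for the piecewise constant interpolants, uniformly in $k$ and $\lambda$. It also gives $\tau\int_Q|\mu-\mu^D|^2\le K$. Hence (2) holds up to an error $O(\sqrt\tau)$ for each fixed $\varphi\in\bigcup_k\mathcal T_k$.

Testing (3) with $\rho-\rho^D$ gives

$$\int\nabla\rho\cdot\nabla\psi=\lambda^{-2}\int(\rho+C)(\rho-\rho^D)+\int\nabla\rho^D\cdot\nabla\psi\ge-K_\lambda.$$

By (6), $u$ is bounded in $L^2H^1$ for fixed $\lambda$. The argument for (C) then gives strong convergence of $u$ in $L^2(Q)$ along a subsequence $k\to\infty$. Since $\nabla u$, $\nabla\psi$ and $G$ converge weakly in $L^2$, we can pass to the limit in (2), (3) and the formulas for $F$ and $G$. If $\Gamma_D=\emptyset$, we first subtract the mean of $\psi$. The bounds (4) and (5) follow by lower semicontinuity.

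If $\rho^0+C=0$, the initial potential does not depend on $\lambda$. So $\mathcal E_\lambda(c^0)\to\mathcal E_0(c^0)$, and Theorem 1 gives an electroneutral solution. Inequality (5) passes to the limit by lower semicontinuity, after integration against nonnegative functions of $t$. ∎

## 8. Proof of Theorem 3

Constants may now depend on $\bar\mu$. Put $H(t)=\int_\Omega h(c|\bar c)$ and $R_i=G_i-\sqrt{c_i}\,\nabla\bar\mu_i$. By neutrality,

$$h(c|\bar c)=\sum(c_i\log c_i-c_i)-c\cdot\bar\mu+\Pi(x,\bar\mu).$$

By approximation, (2) extends to Lipschitz test functions of $(t,x)$. Testing with $\bar\mu$ and using (5), we get $H(t)\le H(0)+\int_0^tI$, where

$$I=-\int_\Omega\Big(\sum D_iG_i\cdot R_i+(c-\bar c)\cdot\partial_t\bar\mu\Big).$$

By Gronwall's lemma, it suffices to prove $I\le KH$ for a.e. $t$.

Fix $t$, and add the equation for $\bar c$ tested with any Lipschitz $\varphi:\Omega\to\mathbb R^N$. This gives $I=-\sum D_i\|R_i\|_2^2+\int_\Omega J$, where

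$$
J=\sum D_i\nabla\bar\mu_i\cdot(\bar c_i\nabla\varphi_i-\sqrt{c_i}R_i)+\partial_t\bar c\cdot\varphi-(c-\bar c)\cdot\partial_t\bar\mu .
$$

The natural choice $\varphi=\mu-\bar\mu$ is singular at vacuum. We replace it by a Lipschitz truncation in the spirit of [18].

**Step 1: the set where $c$ is far from $\bar c$.** Let $\pi$ be the orthogonal projection onto $z^\perp$. The map $\nabla_\mu\Pi$ depends only on $C(x)$ and $\pi\mu$, and it does so smoothly. Where all $c_i>0$, put

$$\delta=\mu-\bar\mu,\qquad y=\pi\delta=\pi\big(\log(c_i/\bar c_i)\big)_i.$$

There $c=\nabla_\mu\Pi(x,\bar\mu+y)$, and (J) gives $\nabla\delta_i=R_i/\sqrt{c_i}$.

Let $Y$ be the set where some $c_i=0$ or $|y|>1$. Then

$$
1+|c|\le Kh(c|\bar c)\ \text{ on }Y,\qquad |c-\bar c|^2+|y|^2\le Kh(c|\bar c)\ \text{ off }Y.\tag{16}
$$

**Step 2: the test function.** Let $\omega=\chi(y)$, where $\chi$ is a smooth cutoff equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Set $\omega=0$ where some $c_i=0$.

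On $\{\omega\ne0\}$, all $c_i$ and all $r_{ij}$ are at least $1/K$. By (J), for $A>0$ and $s\in\mathbb R$ the function $f=\omega\min(A,|\delta_i-s|)$ is therefore locally absolutely continuous on a.e. line in $\Omega$, with

$$|\nabla f|\le K(A|R|\mathbf 1_Y+|R|).$$

On a bounded connected Lipschitz domain, every $f\in W^{1,1}$ satisfies

$$|f(x)-f(x')|\le K|x-x'|\big(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(x')\big)$$

outside a null set. Here $\mathcal M$ is the maximal function of the extension by zero. This is the pointwise form of the Poincaré inequality [19].

For $\Lambda\ge1$ and $\eta>0$, set

$$\mathcal G=(\Omega\setminus Y)\cap\{\mathcal M(|R|\mathbf 1_Y)\le\eta\}\cap\{\mathcal M|R|\le\Lambda\}.$$

Apply the pointwise inequality for rational $s$, and let $s\to\delta_i(x')$. For $x,x'\in\mathcal G$ outside a null set, we obtain

$$\min(A,|\delta_i(x)-\delta_i(x')|)\le K_0|x-x'|(A\eta+\Lambda),$$

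with $K_0$ independent of $A,\eta,\Lambda$.

Choose $\eta=1/(4K_0\operatorname{diam}\Omega)$ and $A=\Lambda/\eta$. The right side is then at most $A/2$, so $\delta$ is $K\Lambda$-Lipschitz on $\mathcal G$. Let $\varphi$ be a $K\Lambda$-Lipschitz extension to $\Omega$, or $\varphi=0$ if $\mathcal G$ is null. Then $|\pi\varphi|\le K\Lambda$ on $\Omega$, and $\nabla\varphi=\nabla\delta$ a.e. on $\mathcal G$.

The weak $(1,1)$ and strong $(2,2)$ maximal inequalities, with $|Y|\le KH$, give

$$
|\Omega\setminus\mathcal G|\le K\big(H+\sqrt H\,\|R\|_2+\Lambda^{-2}\|R\|_2^2\big).\tag{17}
$$

**Step 3: the estimate.** Since $z\cdot\partial_t\bar c=0$, we have $\partial_t\bar c\cdot\varphi=\partial_t\bar c\cdot\pi\varphi$. Also $\partial_t\bar c=\nabla_\mu^2\Pi(x,\bar\mu)\,\partial_t\bar\mu$, and this Hessian is symmetric. Hence, on $\mathcal G$,

$$
J=\sum D_i\frac{\bar c_i-c_i}{\sqrt{c_i}}\nabla\bar\mu_i\cdot R_i-\partial_t\bar\mu\cdot\big(c-\bar c-\nabla_\mu^2\Pi(x,\bar\mu)y\big)\le K(|y||R|+|y|^2).
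$$

Off $\mathcal G$, we have $|J|\le K(\Lambda+|c|+\sqrt{|c|}\,|R|)$. By (16), $|c|\le K(1+h(c|\bar c))$ everywhere. Young's inequality now gives

$$I\le-\tfrac12(\min_iD_i)\|R\|_2^2+KH+K\Lambda|\Omega\setminus\mathcal G|,$$

with $K$ independent of $\Lambda$. Insert (17), fix $\Lambda$ large, and apply Young's inequality once more. This proves $I\le KH$.

For the last assertion, every subsequential limit given by Theorem 1 satisfies (5), as in Section 7. It therefore equals $\bar c$. The convergence is strong because $\bar c>0$. ∎

## 9. Coupling to a fluid

**Corollary 8.** Let $d\in\{2,3\}$ and $\Gamma_D=\emptyset$. Add $\operatorname{div}(c_i\mathbf v)$ to the left side of the first equation in (1), where $\nu>0$ and

$$\partial_t\mathbf v+\operatorname{div}(\mathbf v\otimes\mathbf v)-\nu\Delta\mathbf v+\nabla p=-\rho\nabla\psi,\qquad\operatorname{div}\mathbf v=0.$$

Consider weak solutions satisfying the natural energy bounds, namely (4) and a uniform bound on $\mathbf v^n$ in $L^\infty L^2\cap L^2H_0^1$. Then Theorem 1 holds with the convective term included in (2). Moreover $\mathbf v^n\to\mathbf v$ in $L^2(Q)$, and $\mathbf v$ solves the Navier–Stokes equations with force $-\sum F_i$.

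*Proof.* As in [1], write $\rho\nabla\psi=\sum F_i-\nabla\sum c_i$. The gradient is absorbed into the pressure, and $F^n$ is bounded in $L^2L^1$. The Aubin–Lions lemma and the $L^{10/3}(Q)$ bound give $\mathbf v^n\to\mathbf v$ in $L^3(Q)$. So the momentum equation passes to the limit.

Lemmas 4 and 5 do not use (2). Thus $c^n$ is bounded in $L^{5/3}(Q)$, and $c^n\mathbf v^n\rightharpoonup c\mathbf v$ in $L^1$. The modified equation (2) therefore passes to the limit and gives (9). The rest of the proof is unchanged. ∎
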